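\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amscd,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RS}{\hat{\mathbb C}}
\newcommand{\Of}{{\mathcal O}_f}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Her}{{\mathcal H}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pol}{pol}

\begin{document}
\title[Kirchberg algebras and meromorphic functions]
{Kirchberg algebras associated with meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transcendental meromorphic function $f$ gives a Cuntz-Pimsner algebra $\Of$ over the continuous functions on its Julia set. It is simple and purely infinite apart from explicit exceptions. We determine which Kirchberg algebras arise in this way, up to free direct summands in K-theory. The group $K_1(\Of)$ is the sum of a finite cyclic group and a free group, and up to free summands there is no other restriction: $K_0(\Of)$ can be any countable abelian group, and the class of the unit any element. We obtain the exact list of these algebras for functions with infinitely many Herman rings, and also for functions with no Herman ring and finitely generated $K_0$-group.
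\end{abstract}
\maketitle

\section{Introduction}

For a rational function $R$ of degree at least two, Kajiwara and Watatani \cite{KW} constructed a $C^*$-algebra ${\mathcal O}_R$ from the dynamics on the Julia set. In contrast to Deaconu and Muhly \cite{DM} they kept the branched points, and they proved that ${\mathcal O}_R$ is always simple and purely infinite. Hence it is a {\it Kirchberg algebra}, by which we mean a unital, separable, nuclear, simple, purely infinite $C^*$-algebra in the UCT class. Such algebras are classified by $(K_0,[1],K_1)$, by the Kirchberg-Phillips theorem \cite{Ph}. After work of Nekrashevych \cite{Ne} on hyperbolic functions, Hume \cite{Hu} computed this invariant for every rational function. The groups are finitely generated, so only countably many algebras occur. Thomsen \cite{Th} obtained simple purely infinite algebras from entire functions with no critical points in the Julia set, and computed their K-groups when the Julia set is the plane.

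In this note we consider the algebra $\Of$ of an arbitrary transcendental meromorphic function $f$. We extend the theorem of Kajiwara and Watatani to $\Of$, and our main result is a converse. Let $\B$ be a Kirchberg algebra which satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] Each of $K_0(\B)$ and $K_1(\B)$ has a free direct summand of infinite rank.
\item[(b)] $K_0(\B)$ is free and $[1]$ belongs to a basis.
\end{enumerate}
We show in Theorem \ref{thm:main} that {\it $\B$ is isomorphic to some $\Of$ if and only if $K_1(\B)$ is the direct sum of a finite cyclic group and a free abelian group.} The condition on $K_1$ is necessary without (a) or (b).

For example, write $\Z^{(n)}$ for the free abelian group of countable rank $n\le\infty$. For any countable abelian group $G$, any $x\in G$ and any integer $\omega\ge1$ there is $f$ such that $\Of$ is a Kirchberg algebra with
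$$
(K_0(\Of),[1],K_1(\Of))\cong
(G\oplus\Z^{(\infty)},\ (x,0),\ \Z/\omega\Z\oplus\Z^{(\infty)}).
$$
This settles the range of the invariant up to free summands. The free summands cannot be omitted: $K_0(\Of)$ is never a torsion group, and (a) holds as soon as its torsion subgroup is infinite. Outside the cases (a) and (b) we do not determine exactly which free summands are needed.

We compare our work with earlier constructions. The bimodule of a general holomorphic map appears in Hume \cite{Hu}, who also showed how the position of critical points relative to Herman rings enters $K_0({\mathcal O}_R)$. Criteria for pure infiniteness in terms of contracting sets are due to Katsura \cite{Ka2} and Bardadyn-Kwa\'sniewski-Lebedev \cite{BKL}. Sections 2--4 adapt the ideas of these papers and of \cite{KW}, \cite{Th} to the generality that we need. Katsura \cite{Ka2} realized all Kirchberg algebras by topological graphs. Our difficulty is that we have only a single meromorphic function, and all of its critical points and Fatou components have to be controlled.

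The construction occupies Sections 5--7. We turn each generator of $G$ into a double pole, and each relation into a cycle of Herman rings surrounding the poles which occur in it. The rings come from Shishikura's surgery \cite{Sh1}. Their configurations were studied by Shishikura \cite{Sh2}, and for meromorphic functions by Dom\'{\i}nguez-Fagella \cite{DF} and Fagella-Peter \cite{FP}. Each of our cycles brings two more critical points into the Julia set, and these could cancel the relation. The main point is to place both of them outside all the rings.

\section{Meromorphic functions and Hilbert bimodules}

Throughout, $f:\C\to\RS$ is a transcendental meromorphic function. Its Fatou set $F$ is the largest open set on which the iterates are defined and form a normal family. Its Julia set $J=\RS\setminus F$ is compact and contains $\infty$. A point is {\it exceptional} if its backward orbit is finite.

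We use the following facts from \cite{Be}. The set $J$ is perfect and completely invariant, and the repelling periodic points are dense in it. There are at most two exceptional points, and the backward orbit of any other point of $J$ is dense in $J$. A periodic component of $F$ is an attracting or parabolic basin, a Siegel disc, a Herman ring or a Baker domain. In a Baker domain the iterates of the return map converge locally uniformly to a boundary point.

Let $e(x)$ be the local degree of $f$ at $x$. Put $J_n=f^{-n}(J)$, so that $J_1=J\setminus\{\infty\}$, and put
$$
C=\{x\in J_1;\ e(x)\ge2\},\qquad W=J_1\setminus C .
$$
Multiple poles belong to $C$. Let $A=C(J)$. For $a,b\in A$ and $\xi,\eta\in C_c(J_1)$ define
$$
(a\xi b)(x)=a(x)\xi(x)b(f(x)),\qquad
(\xi|\eta)_A(y)=\sum_{x\in f^{-1}(y)}e(x)\overline{\xi(x)}\eta(x).
$$
The sum is finite. It is continuous in $y$ because $f$ is a power map in local charts, as in \cite[Lemma 2.1]{KW}. The completion $X$ is a Hilbert bimodule over $A$ with a unital and faithful left action $\phi$. The module $X^{\otimes n}$ is the completion of $C_c(J_n)$ defined by $f^n$ in the same way.

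\medskip
\noindent{\bf Definition.}
We denote by $\Of$ the Cuntz-Pimsner algebra of $X$ (\cite{Pi}, \cite{Ka1}). It is generated by $A$ and elements $S_\xi$, $\xi\in X$, with the covariance relation imposed on $I_X=\phi^{-1}(K(X))$.

\medskip
The algebra $\Of$ is unital and separable. Since $A$ is commutative, it is nuclear and satisfies the UCT by \cite[Sections 7 and 8]{Ka1}.

\begin{prop}\label{prop:compact}
$I_X=C_0(W)$.
\end{prop}

\begin{proof}
If $\xi\in C_c(W)$ and $f$ is injective on its support, then $\theta_{\xi,\xi}=\phi(|\xi|^2)$. A partition of unity gives $C_0(W)\subset I_X$.

The fibre of $X$ at $y$ has an orthonormal basis $(v_x)_{x\in f^{-1}(y)}$ of normalized point masses. For $T\in K(X)$ put $k_T(x)=(v_x|Tv_x)/e(x)$. Then $|k_T|\le\|T\|$ and $k_{\theta_{\xi,\eta}}=\xi\overline\eta$, so $k_T\in C_0(J_1)$. If $T=\phi(a)$, then $k_T=a/e$. Since $C$ is discrete and $J$ is perfect, $a$ vanishes on $C\cup\{\infty\}$.
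\end{proof}

\section{Simplicity and pure infiniteness}

We write $\precsim$ for Cuntz subequivalence of positive elements.

\begin{lemma}\label{lemma:support}
For any non-zero positive $w\in\Of$ there is a non-zero positive $a\in A$ with $a\precsim w$.
\end{lemma}

\begin{proof}
Let $E$ be the faithful expectation given by the gauge action. We may assume that $\|E(w)\|=1$. Choose a positive $b$ with $\|w-b\|<1/4$ which is a finite sum of terms $S_\xi S_\eta^*$, where $\xi\in X^{\otimes k}$, $\eta\in X^{\otimes l}$ and $k,l\le m$. Since $\phi$ is faithful, the span of such terms with $k=l$ embeds isometrically in $L(X^{\otimes m})$ (\cite{Pi}, \cite{FMR}). Hence there is $\zeta\in X^{\otimes m}$ with $\|\zeta\|\le1$ such that $a_0=S_\zeta^*E(b)S_\zeta\in A$ has norm greater than $1/2$. We have
$$
S_\zeta^*bS_\zeta=a_0+\sum_{j=1}^m(S_{\xi_j}+S_{\xi_j}^*),
\qquad \xi_j\in X^{\otimes j}.
$$
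The periodic points and the backward orbit of $\infty$ form a countable set. Choose $y\in J$ outside this set with $a_0(y)>1/2$. Take $h\in A$ with $0\le h\le1$ and $h(y)=1$, whose support is so small that $h\cdot(h\circ f^j)=0$ for $1\le j\le m$. Then $hS_{\xi_j}h=0$, so $\|hS_\zeta^*wS_\zeta h-h^2a_0\|<1/4$. Thus $a=(h^2a_0-1/4)_+$ has the required properties.
\end{proof}

\begin{thm}\label{thm:simple}
The algebra $\Of$ is simple if and only if no exceptional point in $J$ is periodic, critical or equal to $\infty$. In this case $\Of$ is purely infinite, and hence a Kirchberg algebra.
\end{thm}

\begin{proof}
Assume the condition. By Lemma \ref{lemma:support}, a non-zero ideal of $\Of$ meets $A$ in $C_0(J\setminus Y)$ for a closed set $Y\ne J$. The formula $S_\xi^*aS_\xi=(\xi|a\xi)_A$ shows that $f^{-1}(Y)\subset Y$. Hence $Y$ consists of exceptional points, and $Y\subset W$.

Let $x\in W$ and $f(x)\notin Y$. If $\xi$ is supported close to $x$, then $S_\xi^*S_\xi$ is in the ideal, and so is $S_\xi S_\xi^*=|\xi|^2$. Thus $x\notin Y$. It follows that $f(Y)\subset Y$. Since $Y$ is finite and has no periodic point, it is empty. Therefore $\Of$ is simple.

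Take $w$ and $a$ as in Lemma \ref{lemma:support}. Choose a repelling periodic point $z$ with $a(z)>0$. Let $q$ be its period and $\tau$ the branch of $f^{-q}$ fixing $z$. There is a non-empty open set $V\subset J$ near $z$ such that the sets $\tau^n(V)$, $n\ge1$, are disjoint and contained in $\{a>0\}$. Take a non-zero positive $h\in C_c(V)$, and let $h_n$ be $h\circ f^{nq}$ on $\tau^n(V)$ and zero elsewhere. For $\xi=h_n^{1/2}\in X^{\otimes nq}$ we have $S_\xi^*h_nS_\xi=h^2$. Hence
$$
h\otimes1_N\precsim h_1+\dots+h_N\precsim a\precsim w
$$
for all $N$. By simplicity $1\precsim h\otimes1_N$ for some $N$. Thus $\Of$ is purely infinite.

Suppose that the condition fails at a point $v$, and let $Y$ be its backward orbit, including $v$. Then $Y$ is finite, $f^{-1}(Y)\subset Y$ and $f(Y\cap W)\subset Y$. Let $A$ act on $\ell^2(Y)$ by multiplication, and put $S_\xi\delta_y=\sum_{f(x)=y}e(x)^{1/2}\xi(x)\delta_x$. This is a covariant representation by Proposition \ref{prop:compact}. So $\Of$ has a finite dimensional quotient and is not simple.
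\end{proof}

\section{Fatou set and K-groups}

We use Pimsner's exact sequence in the form of \cite[Theorem 8.6]{Ka1}, where $\iota:I_X\to A$ is the inclusion:
$$
\begin{CD}
K_0(I_X) @>{\iota_*-[X]}>> K_0(A) @>>> K_0(\Of)\\
@AAA @. @VVV\\
K_1(\Of) @<<< K_1(A) @<<{\iota_*-[X]}< K_1(I_X)
\end{CD}
$$
Embed $X$ as a direct summand of $\ell^2\otimes A$. Then $[X]$ is induced by a homomorphism $\Psi:I_X\to C(J,K(\ell^2))$. Up to a zero summand, its value at $y$ is the direct sum of the evaluations at the points of $f^{-1}(y)$.

Suppose that $F\ne\emptyset$. We recall some plane topology (see \cite[Chapter 7]{HR} for the K-groups). We have $K_0(A)=C(J,\Z)$. The determinant identifies $K_1(A)$ with the group of homotopy classes of maps $v:J\to\C\setminus\{0\}$. On a proper compact subset of $\RS$ every such map has the form $re^k$ with $r$ rational and $k$ continuous. The divisor of $r$ gives an isomorphism
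$$
\dv:K_1(A)\to\tilde H_0(F).
$$
If $v$ extends continuously without zeros to the complement of a finite subset of $F$, then $\dv[v]$ is the sum of these points, weighted by the local winding numbers of the extension.

For $\gamma\in H_1(F)$ let $w_\gamma(x)$ be its winding number around $x\in J$, with $w_\gamma(\infty)=0$. By Alexander duality the map $\gamma\mapsto w_\gamma$ gives an identification $C(J,\Z)=H_1(F)\oplus\Z u$, where $u$ is the constant function $1$.

\begin{lemma}\label{lemma:K1}
If $F\neq\emptyset$, then $\dv\circ[X]=f_*\circ\dv\circ\,\iota_*$ on $K_1(I_X)$.
\end{lemma}

\begin{proof}
Represent a class by a unitary matrix function $U$ which is $1$ outside a compact subset of $W$, and put $v=\det U$. The operators $\Psi(U)(y)-1$ have bounded finite rank, so they are continuous in the trace norm. Hence $[X][U]$ is represented by the determinant $y\mapsto\prod_{f(x)=y}v(x)$.

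Extend $v$ by $1$ to a small closed disc $D$ around $\infty$, and write $v=re^k$ on $J\cup D$. After a small perturbation, the set $Y\subset F$ of zeros and poles of $r$ contains no critical point of $f$. Extending $k$ to $\RS$, we extend $v$ to $\RS\setminus Y$. The function
$$
v'(y)=\prod_{f(x)=y}v(x)^{e(x)}
$$
is continuous and has no zeros on $\RS\setminus f(Y)$. It equals the above determinant on $J$, because $v=1$ on $C$. Since $f$ is conformal near $Y$, the winding number of $v'$ at $y\in f(Y)$ is the sum of those of $v$ at the points of $Y\cap f^{-1}(y)$. This is the assertion.
\end{proof}

Let $n_{\rm orb}$, $n_{\rm cyc}$ and $n_{\rm Her}$ be the numbers of grand orbits of Fatou components, of cycles of Fatou components and of cycles of Herman rings. Let $\omega_f$ be the greatest common divisor of the periods of the cycles of components, with $\omega_f=0$ if there are none. We denote by $\Her$ and $M$ the kernel and the cokernel of $1-f_*$ on $H_1(F)$.

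\begin{lemma}\label{lemma:H1}
The group $\Her$ is free of rank $n_{\rm Her}$. Each Herman cycle contributes one basis element, the sum of its core curves with an invariant orientation. We have $M\cong\Z^{(n_{\rm Her})}\oplus M'$ with $M'$ torsion free. If there is no Baker domain, and the components along each wandering orbit are eventually simply connected, then $M'=0$.
\end{lemma}

\begin{proof}
We treat each grand orbit separately. We may replace it by the forward orbit of one of its components, because $f_*$ is locally nilpotent on the corresponding quotient group.

For a wandering orbit $(U_n)$, the kernel is zero and the cokernel is the torsion free group $\varinjlim H_1(U_n)$. For a component $U$ of period $q$ we get the kernel and the cokernel of $1-f^q_*$ on $H_1(U)$. Both are $\Z$ for a Herman ring. In the attracting, parabolic and Siegel cases, each compact subset of $U$ is eventually mapped into a simply connected subdomain. So $f^q_*$ is locally nilpotent and both groups vanish.

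Let $U$ be a Baker domain with limit $z_0$. Suppose that $f^q_*\gamma\equiv\gamma$ modulo an integer $k\ge0$. For $x,y\in J\setminus\{z_0\}$ and large $n$, the cycle $f^{nq}(\gamma)$ does not separate $x$ from $y$. Hence $w_\gamma(x)\equiv w_\gamma(y)$ modulo $k$. Since $J$ is perfect and $w_\gamma(\infty)=0$, we get $\gamma\in kH_1(U)$. Therefore the kernel is zero and the cokernel is torsion free.
\end{proof}

Let $L$ be the free abelian group with basis $\{u\}\cup C$. Define $\lambda:H_1(F)\to L$ by
$$
\lambda(\gamma)=\sum_{c\in C}w_\gamma(c)\,c-\pol(\gamma)\,u,
\qquad
\pol(\gamma)=\sum_{f(x)=\infty}e(x)w_\gamma(x).
$$
The restriction $\lambda|_\Her$ plays the role of Hume's matrix in \cite{Hu}.

\begin{prop}\label{prop:K}
If $F\ne\emptyset$, there is an extension
$$
0\to L/\lambda(\Her)\to\Gamma\to M\to0
$$
such that
\begin{align*}
K_0(\Of)&\cong\Gamma\oplus\Z^{(\max\{n_{\rm cyc}-1,0\})},\\
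K_1(\Of)&\cong\Z/\omega_f\Z\oplus\Z^{(n_{\rm orb}-1)}\oplus\ker(\lambda|_\Her),
\end{align*}
and $[1]$ corresponds to the class of $u$. If $F=\emptyset$, then $K_0(\Of)\cong L\oplus\Z$ with $[1]=u$, and $K_1(\Of)\cong\Z$.
\end{prop}

\begin{proof}
Let $F\ne\emptyset$, and write $d_i$ for $\iota_*-[X]$ on $K_i(I_X)$. Let $H'$ and $P$ be the kernel and the cokernel of the map $H_1(F)\to\bigoplus_C\Z$ given by $\gamma\mapsto w_\gamma|_C$. Its image is spanned by the characteristic functions of the disjoint finite sets in which $C$ meets the components of $J$ not containing $\infty$. Hence $P$ is free. Since $A/I_X=C(C\cup\{\infty\})$, we have $K_0(I_X)=H'$ and an exact sequence
$$
0\to P\to K_1(I_X)\to K_1(A)\to0 .
$$

For $\gamma\in H'$, counting ranks and using the argument principle, we obtain
$$
([X]w_\gamma)(y)=\sum_{f(x)=y}e(x)w_\gamma(x)=w_{f_*\gamma}(y)+\pol(\gamma).
$$
Thus $d_0$ is the restriction to $H'$ of
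$$
\Lambda=(1-f_*,\lambda):H_1(F)\to H_1(F)\oplus L .
$$
Put $\Gamma=\coker\Lambda$. It is an extension as in the statement. It also contains $\coker d_0$ with quotient $P$, so $\Gamma\cong\coker d_0\oplus P$. Moreover $\ker d_0=\ker\Lambda=\ker(\lambda|_\Her)$ is free.

The map $1-f_*$ on $H_0(F)$ has kernel $\Z^{(n_{\rm cyc})}$ and cokernel $\Z^{(n_{\rm orb})}$. Let $d$ be its restriction to $\tilde H_0(F)$. The snake lemma gives an exact sequence
$$
0\to\ker d\to\Z^{(n_{\rm cyc})}\to\Z\to\coker d\to\Z^{(n_{\rm orb})}\to\Z\to0,
$$
in which a cycle is sent to its period. By Lemma \ref{lemma:K1},
$$
\coker d_1\cong\Z/\omega_f\Z\oplus\Z^{(n_{\rm orb}-1)},\qquad
\ker d_1\cong P\oplus\Z^{(\max\{n_{\rm cyc}-1,0\})}.
$$
Both kernels are free, so $K_i(\Of)\cong\coker d_i\oplus\ker d_{1-i}$. This proves the first assertion.

If $J=\RS$, then $K_0(A)=\Z u\oplus\Z b$ with the Bott element $b$, and $K_1(A)=0$. Also $K_0(I_X)=\Z b$ and $K_1(I_X)\cong\bigoplus_C\Z$. We may represent $b$ in a small disc on which $f$ is conformal. Hence $[X]b=b$ and $d_0=0$, which gives the second assertion.
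\end{proof}

\begin{cor}\label{cor:necessary}
For every transcendental meromorphic function $f$ we have the following:
\begin{enumerate}
\item $K_1(\Of)$ is the direct sum of a finite cyclic group and a free group.
\item If $n_{\rm Her}=\infty$, then $\Of$ satisfies {\rm (a)}. If $n_{\rm Her}<\infty$, then the torsion subgroup of $K_0(\Of)$ is finite.
\item If $n_{\rm Her}=0$, then $[1]$ has infinite order and $K_0(\Of)/\Z[1]$ is torsion free. If moreover $K_0(\Of)$ is finitely generated, then $\Of$ satisfies {\rm (b)}.
\item $K_0(\Of)$ is not a torsion group.
\end{enumerate}
\end{cor}

\begin{proof}
Since $M$ is torsion free and $n_{\rm Her}\le n_{\rm cyc}\le n_{\rm orb}$, Proposition \ref{prop:K} gives (1), (2) and (3). If $n_{\rm Her}>0$, then $K_0(\Of)$ maps onto $M$ and hence onto $\Z$. Together with (3) this gives (4).
\end{proof}

\section{Cycles of Herman rings}

By a {\it cyclic rational map} we mean a map $Q(z,i)=(q_i(z),i+1)$ of $\RS\times\Z/m\Z$, where the $q_i$ are rational functions of degree at least two. The case $m=1$ is allowed. Its Fatou and Julia sets are those of the return maps on the $m$ spheres.

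We use the following classical facts (\cite{Mi}, \cite{Su}). Every Fatou component is eventually periodic. Every attracting or parabolic cycle of components contains a critical point. The other periodic components are {\it rotation domains}, that is, Siegel discs or Herman rings, and their boundaries lie in the closure of the critical orbits. The modulus of a Herman ring can be varied continuously by quasiconformal conjugation. A non-empty Fatou set is dense.

We also use the measurable Riemann mapping theorem: a quasiregular map which preserves a measurable conformal structure of bounded dilatation is quasiconformally conjugate to a holomorphic map. See \cite{Sh1} and \cite{BF}.

\begin{lemma}\label{lemma:rotation}
Let $R$ and $R'$ be cyclic rational maps. Let $\chi$ be a homeomorphism of a neighbourhood of $J(R')$ onto an open set, with $\chi\circ R'=R\circ\chi$ near $J(R')$. Then $\chi(J(R'))\subset J(R)$. If a rotation domain $U$ of $R$ has a boundary component in $\chi(J(R'))$, then $\chi^{-1}(U)$ meets a rotation domain of $R'$.
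\end{lemma}

\begin{proof}
Repelling periodic points are dense in $J(R')$ and are preserved by local conjugacies. This gives the first assertion.

Take a thin annulus in $U$ which is adjacent to the given boundary component and invariant under the return map. Its whole orbit is close to $\chi(J(R'))$. So its inverse image under $\chi$ is an annulus on which an iterate of $R'$ is conjugate to an irrational rotation. Such an annulus lies in the Fatou set by Montel's theorem, and hence in a rotation domain.
\end{proof}

Fix $m\ge2$ and signs $\varepsilon_i=\pm1$, $i\in\Z/m\Z$, with $\varepsilon_1=1$ and $\varepsilon_2=-1$. Put
$$
\beta_i(z)=
\begin{cases}
4z(1-z),&\varepsilon_i=\varepsilon_{i+1},\\[1mm]
-\dfrac{27z}{4(1-z)^3},&\varepsilon_i\ne\varepsilon_{i+1}.
\end{cases}
$$
Both functions fix $0$ with non-zero derivative, have local degree two at $\infty$, and map $\{0,1,\infty\}$ into $\{0,\infty\}$. Each has exactly one critical point outside $\{1,\infty\}$, namely $1/2$ or $-1/2$. We call it the {\it free} critical point. Its image is $1$. As in Belyi's argument \cite{Bel}, any composition of the $\beta_i$ has all its critical values in $\{0,1,\infty\}$.

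Let $\theta$ be the golden mean and $\mu_\pm=e^{\pm2\pi\sqrt{-1}\theta}/\prod_i\beta_i'(0)$. Let $P^+$ be the cyclic map $(\beta_i)$ with $\beta_1$ replaced by $\mu_+\beta_1$. Let $P^-$ be $(\beta_i)$ with $\beta_2$ replaced by $\mu_-\beta_2$. We denote by $c^\pm$ the free critical point of the function which was changed. By Siegel's theorem, $P^\pm$ has a cycle of Siegel discs $S_i^\pm$ with centres $0$.

\begin{lemma}\label{lemma:sheet}
The points $1$ and $\infty$ are not in $S_i^\pm$. The point $c^\pm$ belongs to $J(P^\pm)$, and $P^\pm$ has no Herman ring.
\end{lemma}

\begin{proof}
The signs are not all equal, so some $\beta_i$ maps $\infty$ to $0$. Hence $1$, $\infty$ and all critical points other than $c^\pm$ are eventually mapped to $0$. Since $P^\pm$ is injective on the Siegel discs, the first assertion follows. The orbit of $c^\pm$ must then accumulate on the whole boundary of $S_i^\pm$. This is impossible for a point of the Fatou set.

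On a suitable sphere, the return map $R$ of $P^\pm$ has its critical values in $Y=\{0,\mu_\pm,\infty\}$, and $R(0)=R(\infty)=0$. Let $\tilde R=\varphi R\varphi^{-1}$ be rational, where $\varphi$ is quasiconformal and fixes the three points of $Y$. Then $\varphi$ is isotopic to the identity relative to $Y$. Lifting the isotopy, we get a homeomorphism $\chi$ with $\tilde R\circ\chi=R$ and $\chi=\varphi$ on $R^{-1}(Y)$. It is holomorphic and fixes $0$ and $\infty$, so it is linear. The maps $R$ and $\tilde R$ have the same rotation number at $0$, hence the same derivative there. Thus $\chi$ is the identity and $\tilde R=R$. A Herman ring would give uncountably many different maps $\tilde R$, so there is none.
\end{proof}

\begin{prop}\label{prop:model}
For any signs as above there is a cyclic rational map $Q=(q_i)$ with the following properties:
\begin{enumerate}
\item Each $q_i$ fixes $0$ and $\infty$ with local degree two.
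\item $Q$ has exactly one cycle of Herman rings, with one ring in each sphere. The rings have core curves $\alpha_i$ surrounding $0$. If these are oriented counterclockwise, then $q_i$ maps $\alpha_i$ onto $\alpha_{i+1}$ with degree $\varepsilon_i\varepsilon_{i+1}$.
\item Each $q_i$ has a pole inside $\alpha_i$.
\item $J(Q)$ contains one critical point of $q_1$, outside $\alpha_1$, and one critical point of $q_2$, outside $\alpha_2$. All other critical points are mapped to $0$ or $\infty$ by $Q^2$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Shishikura's surgery \cite{Sh1} to $P^+$ and $P^-$. Choose conformal maps $h_i^\pm$ of $S_i^\pm$ onto the unit disc which turn $P^\pm$ into the rotation by $\pm2\pi\theta/m$. Put $E_i^\pm=\{|h_i^\pm|<1/2\}$. We omit the index $i$ for unions over all spheres. There are quasiconformal homeomorphisms $\psi_i$ of $\RS$ such that
\begin{itemize}
\item $\psi_i(E_i^+)=\RS\setminus\overline{E_i^-}$, $\psi_i(0)=\infty$ and $\psi_i(\infty)=0$,
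\item $h_i^-(\psi_i(z))\,h_i^+(z)=1/4$ for $z\in\partial E_i^+$,
\item $\psi_i$ is conformal outside a compact neighbourhood $Y_i$ of $\partial E_i^+$ with $Y_i\subset S_i^+$ and $\psi_i(Y_i)\subset S_i^-$.
\end{itemize}
Indeed, take Riemann maps on the two sides of the analytic curve $\partial E_i^+$, and correct their boundary values in thin collars. Define
$$
\tilde Q=P^+\ \text{ outside }E^+,\qquad
\tilde Q=\psi^{-1}P^-\psi\ \text{ on }E^+ .
$$
The two formulas agree on $\partial E^+$, so $\tilde Q$ is quasiregular. It permutes the annuli
$$
H_i=(S_i^+\setminus E_i^+)\cup\psi_i^{-1}(S_i^-\setminus E_i^-)\supset Y_i .
$$
Give the first part of $H_i$ the standard conformal structure, and the second part the pull-back of the standard structure by $\psi_i$. This is invariant. Pull it back to all preimages of $H$, and use the standard structure elsewhere. The dilatation is bounded, because $\tilde Q$ is holomorphic outside $Y\cup\tilde Q^{-1}(Y)\subset\tilde Q^{-1}(H)$. Hence $\tilde Q$ is conjugate to a cyclic rational map $Q$, and we identify the two.

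The curve $\alpha_i=\partial E_i^+$ divides the $i$-th sphere into a positive side $\RS\setminus\overline{E_i^+}$ and a negative side $E_i^+$. We identify the negative side with $\RS\setminus\overline{E_i^-}$ by $\psi_i$. Write $\infty^s$ and $1^s$ for the points $\infty$ and $1$ of the side $s=\pm1$. Then
\begin{align*}
\infty^s\mapsto\infty^s,\quad 1^s\mapsto\infty^{-s}
&\qquad\text{if }\varepsilon_i=\varepsilon_{i+1},\\
\infty^s\mapsto\infty^{-s},\quad 1^s\mapsto\infty^{s}
&\qquad\text{if }\varepsilon_i\ne\varepsilon_{i+1}.
\end{align*}
Choose the coordinate on the $i$-th sphere so that $\infty^{\varepsilon_i}=\infty$ and $\infty^{-\varepsilon_i}=0$. Then (1) holds, and the outside of $\alpha_i$ is the side $\varepsilon_i$. The point $1^{-\varepsilon_i}$ is a pole, which gives (3). Near $\alpha_i$ the map preserves the sign of the side, which gives the degree in (2).

The critical points of $Q$ are those of $P^+$ on the positive sides and those of $P^-$ on the negative sides. By Lemma \ref{lemma:rotation}, the copies of $J(P^\pm)$ lie in $J(Q)$. So $c^\pm\in J(Q)$, and the $H_i$ are Herman rings. Since $\varepsilon_1=1$ and $\varepsilon_2=-1$, both $c^+$ and $c^-$ lie outside the curves. This proves (4).

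By (4), each boundary component of a rotation domain of $Q$ lies in the copy of $J(P^+)$ or of $J(P^-)$. By Lemmas \ref{lemma:rotation} and \ref{lemma:sheet}, the domain meets the copy of a Siegel disc of $P^\pm$. If this disc is $S_i^\pm$, then the domain is $H_i$. Any other cycle of Siegel discs is not changed by the surgery. In that case the domain contains a periodic point and is a Siegel disc. This completes the proof of (2).
\end{proof}

\section{Gluing rational functions}

Fix an integer $\omega\ge1$. Put $T=\{|z|<4\}$ and $\delta_j=2^{-j-10}$ for $j\ge0$.

\begin{lemma}\label{lemma:r0}
There are a rational function $r_0$ and a disc $D_0$ centred at $0$ such that
\begin{enumerate}
\item $|r_0|<\delta_0$ outside $D_0$, and $r_0$ has no critical value in $T\setminus\{0\}$,
\item the sets $T_k=r_0^k(T)$, $0\le k<\omega$, lie in $D_0$, we have $T_k\cap T=\emptyset$ for $0<k<\omega$, and $|r_0|<1/2$ on $T_{\omega-1}$,
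\item the orbit of each critical value stays in $D_0$ and contains $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\omega=1$ take $r_0=0$. For $\omega\ge2$ we find a rational function $R$ whose critical orbits all land on one superattracting cycle of period $\omega$, and a point $p$ outside these orbits with $R(p)$ on the cycle.

For $\omega=2$ let $R$ be $\cos(\pi/10)$ divided by the Tchebychev polynomial of degree five. The cycle is $\{0,\infty\}$, and the non-zero critical values $\pm\cos(\pi/10)$ are poles. Take $p=\cos(3\pi/10)$.

For $\omega\ge3$ consider $R_a(z)=1-a/z^2$. Put $a_1=1$, and suppose that $a_n$ is the least positive zero of $a\mapsto R_a^n(1)$. Then $R_a^{n+1}(1)$ is continuous on $[0,a_n)$, equals $1$ at $0$, and tends to $-\infty$ at $a_n$. So it has a least positive zero $a_{n+1}<a_n$. For $a=a_{\omega-2}$ both critical points lie on the cycle $0\mapsto\infty\mapsto1\mapsto\dots\mapsto0$ of period $\omega$. Take $p=-1$.

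Conjugate $R$ so that $p=\infty$ and $R(p)=0$. After a further conjugation by a large dilation, (1)--(3) hold for every large disc $D_0$.
\end{proof}

Let $r_1,r_2,\dots$ be a non-empty, finite or infinite sequence of non-constant rational functions. For $j\geq 0$ put
$$
Z_j=\{z\in\RS;\ |r_j(z)|\ge\delta_j\},\qquad
V_j=\{z\in\RS;\ |r_j(z)|>2\}.
$$
We call the sequence {\it admissible} if the $Z_j$, $j\ge1$, are disjoint subsets of $\C\setminus D_0$, each bounded set meets only finitely many of them, and no $r_j$ has a critical value in $\{1/2<|w|<5/2\}$. One set $Z_j$ may surround another.

\begin{lemma}\label{lemma:glue}
For an admissible sequence there is a map $g:\C\to\RS$ such that
\begin{enumerate}
\item $g=r_j$ on $V_j$ for all $j\geq0$, and $g(z)\in T$ for all other $z$,
\item $g$ is conjugate to a meromorphic function by a quasiconformal homeomorphism of $\RS$ fixing $\infty$,
\item $T$ lies in the basin of an attracting cycle of period $\omega$.
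\end{enumerate}
If the sequence is finite, the function is rational and $g(\infty)\in T$. If it is infinite, the function is transcendental and has no exceptional point in its Julia set.
\end{lemma}

\begin{proof}
Take a smooth function $\kappa:[0,\infty]\to[0,1]$ with $\kappa=1$ on $[0,1]$, $\kappa=0$ on $[2,\infty]$ and $|\kappa'|\le2$. Put
$$
g=r_j+\kappa(|r_j|)\sum_{i\ne j}r_i\quad\text{on }Z_j,
\qquad
g=\sum_ir_i\quad\text{outside }\bigcup_jZ_j .
$$
The series converge locally uniformly, and on the indicated sets their sums have modulus at most $\eta=2^{-9}$. This gives (1). Outside the sets $\{1\le|r_j|\le2\}$, the map $g$ is locally equal to some $r_j$ or to $\sum_ir_i$, and so is holomorphic.

Let $1\le|r_j(z_0)|\le2$. The inverse branch of $r_j$ through $z_0$ is defined on the disc of radius $1/2$ around $w_0=r_j(z_0)$, and takes values in $Z_j$. In the coordinate $w=r_j(z)$ we have $g=w+\kappa(|w|)k(w)$, where $k$ is holomorphic and $|k|\le\eta$ on this disc. Hence $|k'(w_0)|\le2\eta$, and the differential at $w_0$ differs from the identity by at most $4\eta$. Thus $g$ is quasiregular.

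By Lemma \ref{lemma:r0}, $g=r_0$ on $T_k$ for $k<\omega-1$, and $g$ is holomorphic with $|g|<1$ on $T_{\omega-1}$. So $g$ is holomorphic on the forward invariant set $\bigcup_kT_k$, and (3) holds. The points where $g$ is not holomorphic are mapped into $T$, so each orbit contains at most one of them. Pull back the standard structure from $\bigcup_kT_k$, and use the standard structure elsewhere. This gives an invariant structure of bounded dilatation, and (2) follows.

For a finite sequence $g=\sum_ir_i$ near $\infty$. For an infinite sequence, each point outside $T$ has a preimage in every $V_j$, $j\ge1$. This proves the last assertions.
\end{proof}

We speak of the Fatou set, the critical points and so on of $g$ through the conjugacy, which preserves winding numbers and local degrees. We call the basin in (3) the {\it main basin}. By (1), a Fatou component outside the main basin is contained in a single $V_j$.

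We shall use three kinds of functions $r_j$. Each is {\it inserted} in a round disc $\Delta$ whose closure misses $\overline{D_0}$. This means that we choose the parameters so that $Z_j\subset\Delta$. All critical values will be $0$ or outside $T$.

\medskip
\noindent{\bf Poles.}
Let $p$ be the centre of $\Delta$. Take $t/(z-p)$ or $t/(z-p)^2$ with $t>0$ small.

\medskip
\noindent{\bf Links.}
Let $\Delta$ and $\Delta'$ be disjoint discs with centres $p$ and $p'$, and let $\frac12\Delta$ denote the concentric disc of half the radius. Choose a circle $|z-p|=t$ strictly between $\partial(\frac12\Delta)$ and $\partial\Delta$, and take
$$
r(z)=\frac{p'}{1+((z-p)/t)^d}.
$$
The critical points are $p$ and $\infty$, with values $p'$ and $0$. As $d\to\infty$, the function tends to $p'$ inside the circle and to $0$ outside it. For large $d$ we have $Z_j\subset\Delta$ and $r(\frac12\Delta)\subset\frac12\Delta'$. The set $r^{-1}(\Delta')$ is bounded and star-shaped around $p$. High powers on discs are used for wandering domains in a similar way by Bishop \cite{Bi}.

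\medskip
\noindent{\bf Cycles.}
Let $Q=(q_i)$ be as in Proposition \ref{prop:model}, and let $\Delta_i$, $i\in\Z/m\Z$, be disjoint discs with centres $p_i$. For small $s>0$ take the $m$ functions
$$
N_{i+1}\circ q_i\circ N_i^{-1},\qquad N_i(w)=\frac{p_i}{1+sw}.
$$
Outside $\Delta_i$ we have $|N_i^{-1}(z)|\ge c/s$ with a constant $c>0$. Since $q_i$ has a double pole at $\infty$, the $i$-th function is $O(s)$ there. So it is inserted in $\Delta_i$ for small $s$.

Moreover $N_i(\infty)=0$, and $N_i$ maps any given compact subset of $\C$ into $\Delta_i$ for small $s$. We apply this to a large closed disc. Its interior should contain the finite points of the critical orbits of $Q$, and the complement $K_Q$ of the basin of the cycle at $\infty$. Then the critical values are as stated, and $N=(N_i)$ conjugates $Q$ to $g$ near $K_Q$.

By Proposition \ref{prop:model} (3), the $i$-th function has a zero inside the curve $N_i(\alpha_i)$. Choose a small open neighbourhood of this zero which lies inside the curve and misses the set $Z_j$ of the function. We call it the {\it hole} of the curve. Further functions can be inserted in the hole.

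\section{The range of the invariant}

\begin{lemma}\label{lemma:presentation}
Let $G$ be a countable abelian group and $x\in G$. Then $G$ has a presentation with generators $u,x_1,x_2,\dots$ and relators
$$
\rho_n=\sum_ka_{nk}x_k-b_nu\qquad(n=1,2,\dots),
$$
where $u$ represents $x$, $b_n\in\Z$ and $a_{nk}\in\{0,1,-1\}$, and each row and each column of $(a_{nk})$ has between one and three non-zero entries.
\end{lemma}

\begin{proof}
Start with generators $u$ and $[y]$, $y\in G$, and with relators $[x]-u$ and $[y]+[y']-[y+y']$. Replace each $[y]$ by copies $[y]_1,[y]_2,\dots$, using a different copy for each occurrence in a relator. Then add the relators $[y]_k-[y]_{k+1}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\B$ be a Kirchberg algebra. Suppose that
\begin{enumerate}
\item[(a)] each of $K_0(\B)$ and $K_1(\B)$ has a free direct summand of infinite rank, or
\item[(b)] $K_0(\B)$ is free and $[1]$ belongs to a basis.
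\end{enumerate}
Then $\B\cong\Of$ for some transcendental meromorphic function $f$ if and only if $K_1(\B)$ is the direct sum of a finite cyclic group and a free abelian group. We can choose $f$ with infinitely many Herman rings in case {\rm (a)}, and with none in case {\rm (b)}.
\end{thm}

\begin{proof}
The condition is necessary by Corollary \ref{cor:necessary}. Conversely, let $K_1(\B)\cong\Z/\omega\Z\oplus\Z^{(l)}$ with $\omega\ge1$. We construct an infinite admissible sequence. Let $g$ be the map of Lemma \ref{lemma:glue}, and $f$ the meromorphic function conjugate to it. By Theorem \ref{thm:simple}, $\Of$ will be a Kirchberg algebra. So it suffices to arrange that it has the same invariant as $\B$.

\medskip
\noindent{\it The inductive scheme.}
We start from $r_0$ and insert finitely many functions at each stage. At any moment we can follow the orbit of a point $z$ by applying $r_j$ on $V_j$, for the functions chosen so far. The first point of this orbit outside all these $V_j$, if it exists, is the {\it exit point} of $z$. If it is finite and lies in no later $V_j$, then $z$ belongs to the main basin of $g$.

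We keep a growing finite set of {\it protected points}. Whenever we insert a pole, a link or a cycle, we protect the finite exit points of the critical points of the new $r_j$ in $V_j$. Each new disc is chosen so that its closure misses $\overline{D_0}$, the earlier sets $Z_j$ and the points protected so far. We call it {\it remote} if its distance from $0$ exceeds by at least one the modulus of every point of $D_0$ and of the earlier discs. Every disc will lie in a remote disc, and every remote disc will receive only finitely many functions. Hence the sequence will be admissible.

Fix a countable base $(O_n)_{n\ge1}$ of non-empty open subsets of $\C$. In both cases we end stage $n$ as follows. Insert a simple pole in each of two new remote discs. Let $g_n$ be the map of Lemma \ref{lemma:glue} for the functions chosen so far. It is conjugate to a rational function of degree at least two, whose Fatou set is dense. Choose $z_n\in O_n\cap F(g_n)$ whose orbit avoids $\infty$, and protect its exit point if it has one. Since the points $z_n$ are dense, every Fatou component of $g$ will contain one of them.

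\medskip
\noindent{\it Case {\rm (a)}: the construction.}
Apply Lemma \ref{lemma:presentation} to $G=K_0(\B)$ and $x=[1]$. Put $m=5\omega$. At stage $n$ we first carry out three steps.

(i) Assign the generators $x_k$ which occur in $\rho_n$ to distinct indices $i\in\{3,4,5\}$, and put $\varepsilon_i=a_{nk}$. Put $\varepsilon_2=-1$, and $\varepsilon_i=1$ for the remaining indices. Insert the cycle $Q_n$ with these signs in the following discs. If $i$ is assigned to $x_k$, and $x_k$ has occurred in an earlier relator, take $\Delta_i$ in the hole of the last curve assigned to $x_k$. Otherwise take a new remote disc. Put
$$
\gamma_n=\sum_i\varepsilon_iN_i(\alpha_i).
$$

(ii) For each $x_k$ whose last occurrence is in $\rho_n$, insert a double pole $c_k$ in the hole of the last curve assigned to $x_k$.

(iii) Consider each $n'\le n$ such that all generators in $\rho_{n'}$ now have their double poles, and which has not yet been treated in this step. Insert simple poles in the hole of the first or of the second curve of $\gamma_{n'}$. Each such pole changes $\pol(\gamma_{n'})$ by $1$ or by $-1$ respectively, so we can arrange that $\pol(\gamma_{n'})=b_{n'}$.

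The poles in (iii) lie inside no other curve, and no later pole lies inside a curve of $\gamma_{n'}$. The point $c_k$ lies inside exactly the curves assigned to $x_k$. Hence for the final map $g$ we have
\begin{equation}\label{eq:winding}
w_{\gamma_n}(c_k)=a_{nk},\qquad \pol(\gamma_n)=b_n
\qquad\text{for all }n,k.
\end{equation}

\medskip
\noindent{\it Case {\rm (a)}: the critical points.}
A critical point outside all $V_j$ is mapped into $T$. Those in $V_0$ lie in the main basin by Lemma \ref{lemma:r0} (3). For each inserted cycle $Q$ there are the images under $N$ of the two critical points in $J(Q)$. We call these {\it special}. They lie in the remote discs $\Delta_1$ and $\Delta_2$, outside the only curves in these discs. So every $\gamma_n$ has winding number zero around them.

By Proposition \ref{prop:model} (4), any other critical point in the sets $V_j$ of a cycle either lands on the superattracting cycle $\{N_i(0)\}$, or has the exit point $N_i(w)$ for a finite pole $w$ of some $q_i$. This exit point is protected. Therefore $C$ consists of the double poles $c_k$ and of special points. In the same way, every critical point of $g_n$ which is not special lies in the main basin of $g_n$ or lands on a cycle $\{N_i(0)\}$.

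\medskip
\noindent{\it Case {\rm (a)}: the Fatou components.}
The special critical points of $g_n$ lie in the sets $N(J(Q))$, where $Q=Q_1,\dots,Q_n$. These are disjoint, compact and forward invariant, and lie in $J(g_n)$ by Lemma \ref{lemma:rotation}. Let $U$ be a periodic component of $g_n$ outside the main basin. Then $U$ is the immediate basin of some $N_i(0)$, or a rotation domain with a boundary component in some $N(J(Q))$. In the second case, Lemma \ref{lemma:rotation} shows that $U$ meets, and hence contains, the image under $N$ of a rotation domain of $Q$. So $U$ is a Siegel disc or contains a curve $N_i(\alpha_i)$. In all cases $U$ meets some $N(K_Q)$.

No point of $U$ has an exit point, so $g=g_n$ on the orbit of $U$. Hence $U$ lies in a periodic component of $g$. This component is an attracting basin, a Siegel disc, or the rotation domain containing a curve $N_i(\alpha_i)$. Each such curve does lie in a rotation domain of $g$. That domain is a Herman ring, because the curve separates the superattracting point $N_i(0)$ from $\infty$.

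If $z_n$ has an exit point at stage $n$, then it lies in the main basin of $g$. Otherwise its orbits under $g$ and $g_n$ agree, and enter a component $U$ as above. Thus $g$ has no wandering domain and no Baker domain, and its Herman cycles are exactly those of the $\gamma_n$.

Apart from the cycle of period $\omega$ in the main basin, each periodic component lies in one $V_j$ and meets some $N(K_Q)$. The orbits in $N(K_Q)$ visit $m$ different sets $V_j$ cyclically, so the period is a multiple of $m$. Hence $\omega_f=\omega$.

\medskip
\noindent{\it Case {\rm (a)}: the invariant.}
By Lemma \ref{lemma:H1}, the $\gamma_n$ form a basis of $\Her$, and $M\cong\Z^{(\infty)}$. By \eqref{eq:winding},
$$
\lambda(\gamma_n)=\sum_ka_{nk}c_k-b_nu .
$$
So $L/\lambda(\Her)$ is the direct sum of $G$ and the free group on the special points of $C$. Proposition \ref{prop:K} gives
$$
(K_0(\Of),[1],K_1(\Of))\cong
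(G\oplus\Z^{(\infty)},\ (x,0),\ \Z/\omega\Z\oplus\Z^{(\infty)}).
$$
By (a) we have $l=\infty$, and $G$ has a free summand of infinite rank. The element $x$ has only finitely many non-zero coordinates in this summand, so $(G\oplus\Z^{(\infty)},(x,0))\cong(G,x)$. Therefore $\Of\cong\B$.

\medskip
\noindent{\it Case {\rm (b)}.}
Let $K_0(\B)$ have rank $1+k$, where $0\le k\le\infty$. We use only remote discs, and build $l$ infinite chains of discs. At stage $n$, insert a double pole in a new disc if $n\le k$. If $n\le l$, start a chain with one new empty disc. Then prolong each chain already started: choose a new disc $\Delta'$, and insert a link to $\Delta'$ in the last disc $\Delta$ of the chain.

Some points of $\Delta$ may have been protected since $\Delta$ was chosen. Take the circle of the link disjoint from them. Take $d$ so large that those outside the circle are not in $Z_j$, and those inside are mapped into $\frac12\Delta'$.

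Let $\Delta^0,\Delta^1,\dots$ be one of the chains. Since $g(\frac12\Delta^i)\subset\frac12\Delta^{i+1}$, the disc $\frac12\Delta^i$ lies in a Fatou component $U_i$ outside the main basin. So $U_i\subset\Delta^i$, and the $U_i$ are wandering. Different chains give different grand orbits.

We show that $U_i$ is simply connected. For a compact set $K\subset U_i$ let $\hat K$ be the union of $K$ and its bounded complementary components. Let $r$ be the link in $\Delta^i$. The star-shaped set $r^{-1}(\Delta^{i+1})$ contains $K$ and hence $\hat K$, and $g=r$ has no pole on it. By the maximum principle $g(\hat K)\subset\widehat{g(K)}$. By induction $g^n(\hat K)\subset\Delta^{i+n}$ for all $n$. Thus $\hat K\subset F(g)$, which proves the claim.

Each protected point lies in the main basin or is mapped into some $U_i$. So every $z_n$, and every critical point other than a double pole, lies in the main basin or in the grand orbit of a chain. Hence $C$ has $k$ elements, $n_{\rm cyc}=1$, $\omega_f=\omega$ and $n_{\rm orb}=1+l$. Also $\Her=M=0$ by Lemma \ref{lemma:H1}. Proposition \ref{prop:K} gives $K_0(\Of)\cong L$ with $[1]=u$, and $K_1(\Of)\cong\Z/\omega\Z\oplus\Z^{(l)}$. Therefore $\Of\cong\B$.
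\end{proof}

Combining Theorem \ref{thm:main} with Corollary \ref{cor:necessary}, we obtain exact lists.

\begin{cor}
Let $\B$ be a Kirchberg algebra. In the following, $f$ ranges over the transcendental meromorphic functions.
\begin{enumerate}
\item $\B\cong\Of$ for some $f$ with infinitely many Herman rings if and only if
$$
K_0(\B)\cong K_0(\B)\oplus\Z^{(\infty)}\quad\text{and}\quad
K_1(\B)\cong\Z/\omega\Z\oplus\Z^{(\infty)}
$$
for some $\omega\ge1$.
\item If the torsion subgroup of $K_0(\B)$ is infinite, then $\B\cong\Of$ for some $f$ if and only if the same two conditions hold.
\item If $K_0(\B)$ is finitely generated, then $\B\cong\Of$ for some $f$ without Herman rings if and only if
$$
(K_0(\B),[1],K_1(\B))\cong(\Z^k,\ (1,0,\dots,0),\ \Z/\omega\Z\oplus\Z^{(l)})
$$
for some $k\ge1$, $\omega\ge1$ and $0\le l\le\infty$.
\end{enumerate}
\end{cor}

\section{Examples}

\noindent{\bf Example 8.1.}
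Every countable torsion abelian group, for instance ${\mathbb Q}/\Z$, is the torsion subgroup of $K_0(\Of)$ for some $f$ with $\Of$ simple. In particular meromorphic functions give continuum many non-isomorphic Kirchberg algebras. There is also $f$ with $K_0(\Of)\cong{\mathbb Q}\oplus\Z^{(\infty)}$ for which $[1]$ is non-zero and divisible by every positive integer.

\medskip
\noindent{\bf Example 8.2.}
For a rational function $R$, Hume's formula \cite{Hu} shows that the rank of $K_0({\mathcal O}_R)$ minus the rank of $K_1({\mathcal O}_R)$ is the number of critical points in the Julia set. So the Kirchberg algebra with invariant $(\Z,1,\Z^l)$ does not come from a rational function when $l\ge2$. By Theorem \ref{thm:main} it comes from a meromorphic function with $l$ grand orbits of wandering domains.

\medskip
\noindent{\bf Example 8.3.}
By Corollary \ref{cor:necessary}, $K_1(\Of)$ never contains ${\mathbb Q}$ or $\Z/2\Z\oplus\Z/2\Z$. The Cuntz algebras ${\mathcal O}_n$ with $n<\infty$ come from rational functions \cite{KW}. They do not come from transcendental ones, because their $K_0$-groups are finite. Thus the hypothesis (a) or (b) cannot simply be dropped from Theorem \ref{thm:main}.

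\end{document}
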